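\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\n}{\mathbb{N}}
\newcommand{\weyl}{\mathbb{W}}
\newcommand{\rd}{\,\mathrm{d}}

\begin{document}

\title{A short proof of the strong convergence rates\\ of Euler--Maruyama schemes for radial Dunkl processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ngo and Taguchi established three $L^p$-sup error estimates for the semi-implicit and truncated Euler--Maruyama approximations of radial Dunkl processes with drift. We derive all three from one Lyapunov inequality and one error recursion, with no change of measure and no auxiliary SDE. The argument allows smaller multiplicities and larger $p$, and it shows that the truncated scheme also has order one when the additional drift is smooth.
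\end{abstract}

\section{Introduction}

Let $R_+$ be a positive root system in $\real^d$ with Weyl chamber $\weyl$ and multiplicity function $k$, and let $B$ be a $d$-dimensional Brownian motion. We study time discretizations of the radial Dunkl process with drift $b$, that is, of the SDE
\begin{align}\label{SDE}
\rd X(t)=\rd B(t)+\sum_{\alpha\in R_+}\frac{k(\alpha)}{\langle\alpha,X(t)\rangle}\alpha\rd t+b(t,X(t))\rd t,
\quad X(0)=x(0)\in\weyl,\quad t\in[0,T].
\end{align}
The strength of the repulsion from the walls is measured by $\nu:=\min_{\alpha\in R_+}k(\alpha)-1/2$, which we assume to be positive.

Bessel processes and Dyson's Brownian motions are the best known instances of \eqref{SDE}. An explicit Euler step can cross a wall of $\weyl$, so the singular term is usually treated implicitly. In dimension one, strong order one for drift-implicit schemes is due to Alfonsi \cite{Al} and to Neuenkirch and Szpruch \cite{NeSz}. Non-colliding particle systems were treated in \cite{NT20} under a restriction on the number of particles.

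For arbitrary root systems, Ngo and Taguchi \cite{NT24} considered a semi-implicit scheme with $n$ steps, and a variant in which the singularity is truncated at a level $\varepsilon$. Their main results (Theorems 4.2, 4.3 and 4.8 there) bound the $L^p$-norm of the maximal error on the grid by
\begin{itemize}
\item[(a)] $Cn^{-1/2}$ for the semi-implicit scheme, if $1\le p<\nu/3$ and $b$ is bounded, Lipschitz in space and $1/2$-H\"older in time;
\item[(b)] $Cn^{-1}$ for the same scheme, if $\nu\ge16$, $1\le p<\nu/4$ and $b\in C_b^{1,2}$;
\item[(c)] $C(\varepsilon+n^{-1/2})$ for the truncated scheme, if $1\le p<\nu/6$, $b$ is as in (a), $\varepsilon<\min_{\alpha\in R_+}\langle\alpha,x(0)\rangle$ and $n\varepsilon^2$ is large enough.
\end{itemize}
When $b\equiv0$, the upper endpoints for $p$ are included in (a) and (b). The proofs obtain inverse moments of $\langle\alpha,X(t)\rangle$ from two Girsanov transformations and then analyze the error separately in each case. Case (c) also uses an auxiliary SDE and a stopping time argument.

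Do, Ngo and Taguchi \cite{DNT} later replaced the change of measure by It\^o's formula for $\log\prod_\alpha\langle\alpha,X\rangle$, which allowed them to treat multiplicative noise (see also \cite{DN} for type $A$). They prove positive moments, existence, inverse moments at fixed times and inverse moments uniformly in time in successive steps. They also assume that $\langle\alpha,b(t,x)\rangle\ge-c(t)\langle\alpha,x\rangle$ for an integrable function $c$, which the drifts in (a)--(c) need not satisfy.

The purpose of this paper is to give one short proof of (a), (b) and (c). We show that for $1\le p<2\nu/3$ the error is at most $C(n^{-a}+\varepsilon^2)$, where $a=1/2$ or $1$ according to the regularity of $b$, and where $\varepsilon=0$ corresponds to the untruncated scheme (Theorem \ref{main}). Two observations shorten the argument. First, a single Lyapunov inequality gives both the existence of $X$ and the integrability of one random variable $K$ that controls all coefficients along the whole path. Second, once $K^3\in L^p$, the singular drift contributes an error of order one whatever the regularity of $b$, and the truncation is just one more remainder in the same recursion. Thus (a) and (c) need no argument of their own. A few further lines extend the range to $p<2\nu$ when $\varepsilon=0$ (Theorem \ref{main_ext}).

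Several ingredients are borrowed. The Lyapunov method is Khasminskii's \cite{Kh}, and our function modifies the products used in \cite[Lemma 4.3.3]{AGZ} and \cite{DNT}. The local error is written as in \cite{Al}. Estimating the squared error by monotonicity and a martingale inequality follows \cite{NeSz,NT24}. No result of these papers is used in the proofs.

Section \ref{Sec_root} contains the one identity on root systems that we need. Section \ref{Sec_drift} constructs $X$ and estimates $K$. The schemes are defined and the error bounds are stated and proved in Section \ref{Sec_EM}.

\subsection*{Notations}
The process $B$ is a Brownian motion for a filtration $(\mathscr F_t)_{t\in[0,T]}$ satisfying the usual conditions, and $\|\xi\|_p:=\e[|\xi|^p]^{1/p}$. Matrices carry the Frobenius norm, $Dg$ is the Jacobian of $g$ in the space variable, and $\Delta$ acts componentwise. We write $b\in C_b^{1,2}$ if $\partial_tb$ and the first and second space derivatives of $b$ exist and are bounded on $[0,T]\times\weyl$. The letter $C$ stands for constants that may depend on $R_+$, $k$, $b$, $x(0)$, $T$ and the exponents in use, but never on $n$ or $\varepsilon$.

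Besides It\^o calculus and the solvability of SDEs with Lipschitz coefficients, we use only the Burkholder--Davis--Gundy (BDG) inequalities. They state that for $M$ starting at $0$, with total quadratic variation $[M]$, the quantities $\e[\sup|M|^p]$ and $\e[[M]^{p/2}]$ are comparable up to constants depending only on $p$ and the dimension. This holds for all $p>0$ if $M$ is a continuous local martingale \cite[Chapter IV, Theorem 4.1]{ReYo}, and for all $p\ge1$ if $M$ is a discrete-time martingale \cite{BDG}.

\section{Root systems and examples}\label{Sec_root}

\subsection{Root systems and Weyl chamber}

For $\alpha\ne0$, let $\sigma_\alpha$ be the orthogonal reflection in the hyperplane $H_\alpha:=\alpha^\perp$. A non-empty finite set $R\subset\real^d\setminus\{0\}$ is a (reduced) \emph{root system} if $R\cap\real\alpha=\{\pm\alpha\}$ and $\sigma_\alpha(R)=R$ for all $\alpha\in R$. Fix a hyperplane through $0$ containing no root, let $R_+$ consist of the roots on one side of it, and put $N:=|R_+|$. The \emph{Weyl chamber} is the open convex cone
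\[
\weyl:=\{x\in\real^d~;~\langle\alpha,x\rangle>0\text{ for all }\alpha\in R_+\}.
\]
A \emph{multiplicity function} is a map $k:R\to\real$ with $k(\sigma_\beta\alpha)=k(\alpha)$ for all $\alpha,\beta\in R$. In particular $k(-\alpha)=k(\alpha)$. For $x\in\weyl$, set
\[
f(x):=\sum_{\alpha\in R_+}\frac{k(\alpha)\alpha}{\langle\alpha,x\rangle},\qquad
\phi(x):=\sum_{\alpha\in R_+}\frac{\alpha}{\langle\alpha,x\rangle},\qquad
\rho(x):=\Big(\sum_{\alpha\in R_+}\frac{|\alpha|^2}{\langle\alpha,x\rangle^2}\Big)^{1/2}.
\]
Since $|\alpha|/\langle\alpha,x\rangle\le\rho(x)$, termwise estimates give
\begin{align}\label{f_bound}
|f|\le C\rho,\qquad |Df|\le C\rho^2,\qquad |\Delta f|\le C\rho^3.
\end{align}

The symmetry of $R$ enters only through the next lemma. It rests on a classical cancellation (see \cite{Du,DuXu}), whose proof we include.

\begin{Lem}\label{Lem_root}
On $\weyl$, we have $|\phi|=\rho$ and $\langle\phi,f\rangle\ge(\nu+1/2)\rho^2$.
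\end{Lem}

\begin{proof}
After expanding the inner products, it suffices to show that for every multiplicity function $k$, including $k\equiv1$, the off-diagonal sum
\[
G(x):=\sum_{\alpha,\beta\in R_+,\ \alpha\ne\beta}\frac{k(\alpha)\langle\alpha,\beta\rangle}{\langle\alpha,x\rangle\langle\beta,x\rangle}
\]
vanishes. The function $P(x):=G(x)\prod_{\alpha\in R_+}\langle\alpha,x\rangle$ is a polynomial of degree less than $N$. Let $\gamma\in R_+$. The reflection $\sigma_\gamma$ permutes $R_+$ up to signs, and the summands do not depend on these signs, so $G\circ\sigma_\gamma=G$. Take $y\in H_\gamma$ lying on no other root hyperplane. The rational function $t\mapsto G(y+t\gamma)$ is even and has at most a simple pole at $0$. It therefore has no pole there, and $P(y)=0$. Such points $y$ are dense in $H_\gamma$, so $P$ is divisible by each of the $N$ pairwise non-proportional linear forms $\langle\gamma,\cdot\rangle$. Hence $P=0$.
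\end{proof}

\subsection{Examples}

Let $b\equiv0$ and let $\mathbf e_1,\ldots,\mathbf e_d$ be the standard basis. The choice $d=1$, $R_+=\{1\}$ gives a Bessel process, and $R_+=\{\mathbf e_i-\mathbf e_j~;~i<j\}$ gives Dyson's Brownian motion. Giving the roots $\mathbf e_i\pm\mathbf e_j$, $i<j$, multiplicity $k_1$ and the roots $\mathbf e_i$ multiplicity $k_2$ yields
\begin{align}\label{type_B}
\rd X_i(t)=\rd B_i(t)+\frac{k_2}{X_i(t)}\rd t+k_1\sum_{j:j\ne i}\Big\{\frac1{X_i(t)-X_j(t)}+\frac1{X_i(t)+X_j(t)}\Big\}\rd t.
\end{align}
This covers types $B_d$ and $C_d$. For type $D_d$ the roots $\mathbf e_i$ and the term with $k_2$ are omitted. The squares $X_i^2$ form the Wishart processes considered in \cite{NT24}. Note that Lemma \ref{Lem_root} allows $k_1\ne k_2$, since it does not require $k$ to be constant on irreducible components.

\section{Radial Dunkl processes with drift}\label{Sec_drift}

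From now on we assume that for some $L>0$,
\begin{align}\label{b_Lip}
|b(t,x)-b(s,y)|\le L\big(|t-s|^{1/2}+|x-y|\big),\qquad s,t\in[0,T],\ x,y\in\weyl.
\end{align}
This holds if $b\in C_b^{1,2}$, because $\weyl$ is convex. It implies $|b(t,x)|\le C(1+|x|)$, and we do not need $b$ to be bounded.

\begin{Thm}\label{Thm_K}
Equation \eqref{SDE} has a unique strong solution with values in $\weyl$, and
\[
K:=\sup_{0\le t\le T}\big\{1+|X(t)|+\rho(X(t))\big\}
\]
satisfies $\e[K^p]<\infty$ for every $p\in(0,2\nu)$. Moreover, $\sup_{t\le T}|X(t)|$ has moments of all orders.
\end{Thm}

\begin{proof}
Fix $q\in(p,2\nu)$ and any $r\ge 1+qN/2$, and define on $\weyl$
\[
V(x):=\prod_{\alpha\in R_+}\Big(1+\frac1{\langle\alpha,x\rangle}\Big),\qquad U(x):=V(x)^q+(1+|x|^2)^r.
\]
Clearly $C^{-1}(1+\rho)\le V\le C(1+\rho)^N$, and therefore $(1+|x|+\rho)^q\le CU$.

Let $\mathcal L:=\frac12\Delta+\langle f+b(t,\cdot),\nabla\rangle$. We claim that $\mathcal LU\le cU$ for a constant $c>0$. We have
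\[
\nabla\log V=-\phi+\sum_{\alpha\in R_+}\frac{\alpha}{1+\langle\alpha,x\rangle},\qquad \Delta\log V\le\rho^2,
\]
and the sum is bounded on $\weyl$. So Lemma \ref{Lem_root} gives
\[
\frac{\mathcal LV^q}{qV^q}
=\frac12\Delta\log V+\frac q2|\nabla\log V|^2+\langle f+b,\nabla\log V\rangle
\le-\Big(\nu-\frac q2\Big)\rho^2+C(1+\rho)(1+|x|).
\]
As $q<2\nu$, the right-hand side is negative unless $1+\rho\le C(1+|x|)$. In that case it is at most $C(1+|x|)^2$, and $V\le C(1+|x|)^N$. Hence $\mathcal LV^q\le C(1+|x|)^{qN+2}\le CU$ everywhere. Since $\langle x,f(x)\rangle=\sum_{\alpha\in R_+}k(\alpha)$ is constant, also $\mathcal L(1+|x|^2)^r\le C(1+|x|^2)^r$. This proves the claim.

For $m>U(x(0))$, the set $\{U\le m\}$ is a compact subset of $\weyl$, on which the drift is Lipschitz in space. Thus \eqref{SDE} has a unique strong solution up to $T\wedge\tau_m$, where $\tau_m$ is the first time at which $U(X)=m$ (and $\tau_m=\infty$ if there is none). By It\^o's formula, $e^{-c(t\wedge\tau_m)}U(X(t\wedge\tau_m))$ is a supermartingale, so
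\[
\p(\tau_m\le T)\le\frac{e^{cT}U(x(0))}{m}.
\]
Letting $m\to\infty$ shows that the solution exists on all of $[0,T]$. The same bound gives $\p(K\ge\lambda)\le C\lambda^{-q}$ and $\p(\sup_{t\le T}|X(t)|\ge\lambda)\le C\lambda^{-2r}$ for $\lambda>0$. Since $q>p$ and $r$ may be arbitrarily large, both moment assertions follow.
\end{proof}

\section{Numerical schemes for radial Dunkl processes}\label{Sec_EM}

\subsection{Semi-implicit and truncated Euler--Maruyama schemes}

Let $n\in\n$, $h:=T/n$ and $t_\ell:=\ell h$. We treat the two schemes of \cite{NT24} as one family indexed by $\varepsilon\ge0$. Put $\weyl_0:=\weyl$ and $\weyl_\varepsilon:=\real^d$ for $\varepsilon>0$, and define on $\weyl_\varepsilon$
\[
f_\varepsilon(x):=\sum_{\alpha\in R_+}\frac{k(\alpha)\alpha}{\langle\alpha,x\rangle\vee\varepsilon},\qquad \Phi(x):=x-hf_\varepsilon(x).
\]
Thus $f_0=f$. The implicit step is well defined by the usual construction of a proximal map.

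\begin{Lem}\label{Lem_step}
The map $\Phi:\weyl_\varepsilon\to\real^d$ is a bijection, and $|x-y|\le|\Phi(x)-\Phi(y)|$ for all $x,y\in\weyl_\varepsilon$.
\end{Lem}

\begin{proof}
Since $z\mapsto1/(z\vee\varepsilon)$ is non-increasing, $\langle x-y,f_\varepsilon(x)-f_\varepsilon(y)\rangle\le0$. Hence $|x-y|^2\le\langle x-y,\Phi(x)-\Phi(y)\rangle$, which gives the inequality and injectivity. For $y\in\real^d$, the vector $\Phi(x)-y$ is the gradient of
\[
x\mapsto\frac12|x-y|^2-h\sum_{\alpha\in R_+}k(\alpha)\int_1^{\langle\alpha,x\rangle}\frac{\rd z}{z\vee\varepsilon}.
\]
Each integral is at most $|\alpha||x|$. So this function tends to $+\infty$ as $|x|\to\infty$ and, if $\varepsilon=0$, as $x$ approaches $\partial\weyl$. It therefore has a minimizer $x\in\weyl_\varepsilon$, and $\Phi(x)=y$.
\end{proof}

We set $X^{(n)}_\varepsilon(0):=x(0)$ and define $X^{(n)}_\varepsilon(t_{\ell+1})\in\weyl_\varepsilon$ by
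\begin{align}\label{scheme}
X^{(n)}_\varepsilon(t_{\ell+1})=X^{(n)}_\varepsilon(t_\ell)+B(t_{\ell+1})-B(t_\ell)
+hf_\varepsilon\big(X^{(n)}_\varepsilon(t_{\ell+1})\big)+hb\big(t_\ell,X^{(n)}_\varepsilon(t_\ell)\big).
\end{align}
The sequence is adapted because $\Phi^{-1}$ is continuous. For $\varepsilon=0$ it is the semi-implicit scheme, which stays in $\weyl$. For $\varepsilon>0$ it is the truncated scheme. The latter evaluates $b$ outside $\weyl$, so in that case $b$ and \eqref{b_Lip} are understood on $[0,T]\times\real^d$. (One such extension is obtained by extending $b$ continuously to $\overline\weyl$ and composing with the projection onto $\overline\weyl$.)

\begin{Thm}\label{main}
Suppose that \eqref{b_Lip} holds. Let $a:=1$ if $b\in C_b^{1,2}$, and $a:=1/2$ otherwise. For every $p\in[1,2\nu/3)$ there is $C>0$ such that for all $n\in\n$ and $\varepsilon\ge0$,
\begin{align}\label{rate}
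\Big\|\max_{\ell=1,\ldots,n}\big|X(t_\ell)-X^{(n)}_\varepsilon(t_\ell)\big|\Big\|_p\le C\Big(\frac1{n^a}+\varepsilon^2\Big).
\end{align}
\end{Thm}

\begin{Rem}
\begin{itemize}
\item[(i)] Taking $\varepsilon=0$ gives (a) and (b) of the introduction, with the endpoints $p=\nu/3$ and $p=\nu/4$ included for every admissible $b$. It is assumed in (c) that $\varepsilon<\min_{\alpha\in R_+}\langle\alpha,x(0)\rangle$, so $\varepsilon^2\le C\varepsilon$ and (c) follows as well.
\item[(ii)] If $\varepsilon^2=2h\sum_{\alpha\in R_+}k(\alpha)|\alpha|^2$, then $hf_\varepsilon$ is a contraction and \eqref{scheme} can be solved by fixed point iteration, as proposed in \cite{NT24}. With this choice and $b\in C_b^{1,2}$, the truncated scheme has order one.
\end{itemize}
\end{Rem}

Applied to \eqref{type_B}, the next statement contains the estimate for Wishart processes in \cite[Corollary 4.5]{NT24}.

\begin{Cor}\label{Cor_W}
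Let $b\equiv0$, and let $Y$ and $Y^{(n)}$ be obtained by squaring each coordinate of $X$ and $X_0^{(n)}$. For every $p\in[1,\nu/3)$ there is $C>0$ such that for all $n\in\n$,
\[
\Big\|\max_{\ell=1,\ldots,n}\big|Y(t_\ell)-Y^{(n)}(t_\ell)\big|\Big\|_p\le\frac Cn.
\]
\end{Cor}

Without truncation the range of $p$ can be tripled. This supplement is not needed for any of the results above.

\begin{Thm}\label{main_ext}
For $\varepsilon=0$, the estimate \eqref{rate} holds for every $p\in[1,2\nu)$.
\end{Thm}

For comparison, the order one estimate of \cite{Al}, which is uniform in continuous time, applies to Bessel processes when $\nu>1$ and $1\le p<(2\nu+2)/3$.

\subsection{Proof of main results}

We begin with a general stability estimate. It expresses the fact that martingale perturbations accumulate only through their quadratic variation.

\begin{Lem}\label{Lem_stab}
Let $p\ge1$ and $m\le n$. Let $v$ be a progressively measurable $\real^{d\times d}$-valued process such that $Q:=(\int_0^T|v(s)|^2\rd s)^{1/2}\in L^p$, and put $\xi_\ell:=\int_{t_\ell}^{t_{\ell+1}}v(s)\rd B(s)$. Suppose that $\mathscr F_{t_\ell}$-measurable random vectors $e_\ell$ and random variables $\delta_\ell\ge0$ satisfy $e_0=0$ and
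\begin{align}\label{rec}
|e_{\ell+1}|\le|e_\ell+\xi_\ell|+\delta_\ell,\qquad \ell=0,\ldots,m-1.
\end{align}
Then there is a constant $c$, depending only on $p$ and $d$, such that
\[
\Big\|\max_{\ell\le m}|e_\ell|\Big\|_p\le c\,\Big\|Q+\sum_{\ell<m}\delta_\ell\Big\|_p.
\]
\end{Lem}

\begin{proof}
Put $e^*:=\max_{\ell\le m}|e_\ell|$ and $S:=Q+\sum_{\ell<m}\delta_\ell$. We may assume $S\in L^p$, and then $e^*\le\sum_{\ell<m}(|\xi_\ell|+\delta_\ell)$ lies in $L^p$. Multiplying \eqref{rec} by $2|e_{\ell+1}|$ and using $2xy\le x^2+y^2$ gives $|e_{\ell+1}|^2\le|e_\ell+\xi_\ell|^2+2e^*\delta_\ell$. Summing over $\ell$, we get
\[
(e^*)^2\le2\max_{j\le m}\Big|\sum_{\ell<j}\langle e_\ell,\xi_\ell\rangle\Big|+\sum_{\ell<m}|\xi_\ell|^2+2e^*S.
\]
We take moments of order $p/2$. The first sum is the value at $t_j$ of a continuous local martingale whose quadratic variation on $[0,t_m]$ is at most $(e^*Q)^2$. By BDG, it contributes at most $c\,\e[(e^*Q)^{p/2}]$. For the second sum, the discrete and continuous BDG inequalities give
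\[
\e\Big[\Big(\sum_{\ell<m}|\xi_\ell|^2\Big)^{p/2}\Big]\le c\,\e\Big[\max_{j\le m}\Big|\sum_{\ell<j}\xi_\ell\Big|^p\Big]\le c\,\e[Q^p],
\]
where $c$ may change at each occurrence. Hence, by Young's inequality,
\[
\e[(e^*)^p]\le c\,\e[(e^*S)^{p/2}]+c\,\e[S^p]\le\tfrac12\e[(e^*)^p]+c\,\e[S^p].
\]
Since $\e[(e^*)^p]$ is finite, the assertion follows.
\end{proof}

\subsubsection*{Proof of Theorem \ref{main}}

Since $3p<2\nu$, Theorem \ref{Thm_K} gives $K^3\in L^p$. Write $X_\ell:=X(t_\ell)$, $\widehat X_\ell:=X^{(n)}_\varepsilon(t_\ell)$ and $e_\ell:=X_\ell-\widehat X_\ell$. We estimate the defect of the exact solution in \eqref{scheme} and then apply Lemma \ref{Lem_stab}.

First we linearize $b$. Let $J_\ell:=Db(t_\ell,X_\ell)$ if $a=1$ and $J_\ell:=0$ if $a=1/2$, and set
\[
w_\ell:=\int_{t_\ell}^{t_{\ell+1}}\big\{b(s,X(s))-b(t_\ell,X_\ell)-J_\ell(X(s)-X_\ell)\big\}\rd s.
\]
By Taylor's formula on the convex set $\weyl$ if $a=1$, and by \eqref{b_Lip} if $a=1/2$, the integrand is bounded by $C(h^a+|X(s)-X_\ell|^{2a})$. By \eqref{SDE}, we have $|X(s)-X_\ell|\le|B(s)-B(t_\ell)|+ChK$. Therefore
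\begin{align}\label{w_bound}
\sup_{s\in[t_\ell,t_{\ell+1}]}\|X(s)-X_\ell\|_{2p}\le Ch^{1/2}\qquad\text{and hence}\qquad\|w_\ell\|_p\le Ch^{1+a}.
\end{align}

Next, integration by parts and It\^o's formula give
\begin{align}\label{parts}
\int_{t_\ell}^{t_{\ell+1}}\big\{f(X(s))-f(X_{\ell+1})&+J_\ell(X(s)-X_\ell)\big\}\rd s\notag\\
&=\int_{t_\ell}^{t_{\ell+1}}(t_\ell-s)\rd f(X(s))+\int_{t_\ell}^{t_{\ell+1}}(t_{\ell+1}-s)J_\ell\rd X(s)\notag\\
&=\int_{t_\ell}^{t_{\ell+1}}v(s)\rd B(s)+\int_{t_\ell}^{t_{\ell+1}}u(s)\rd s,
\end{align}
where, for $s\in[t_\ell,t_{\ell+1})$ and with all coefficients evaluated at $(s,X(s))$,
\[
v(s):=(t_\ell-s)Df+(t_{\ell+1}-s)J_\ell,\qquad u(s):=v(s)(f+b)+\tfrac12(t_\ell-s)\Delta f.
\]
As $J_\ell$ is bounded, \eqref{f_bound} yields
\begin{align}\label{uv_bound}
|v(s)|\le Ch\big\{1+\rho(X(s))^2\big\}\le ChK^2,\qquad |u(s)|\le ChK\big\{1+\rho(X(s))^2\big\}\le ChK^3.
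\end{align}
Let $\xi_\ell$ and $Q$ be associated with this $v$ as in Lemma \ref{Lem_stab}. Subtracting \eqref{scheme} from \eqref{SDE} on $[t_\ell,t_{\ell+1}]$ and using \eqref{parts}, we obtain
\begin{align}\label{error}
\Phi(X_{\ell+1})-\Phi(\widehat X_{\ell+1})=e_\ell+\xi_\ell+r_\ell+h\big\{b(t_\ell,X_\ell)-b(t_\ell,\widehat X_\ell)\big\},
\end{align}
with the remainder
\[
r_\ell:=\int_{t_\ell}^{t_{\ell+1}}u(s)\rd s+w_\ell+h(f-f_\varepsilon)(X_{\ell+1}).
\]
For $z>0$ we have $0\le z^{-1}-(z\vee\varepsilon)^{-1}\le\varepsilon^2z^{-3}$, so $|(f-f_\varepsilon)(X_{\ell+1})|\le C\varepsilon^2K^3$. Together with \eqref{w_bound} and \eqref{uv_bound}, this gives
\begin{align}\label{Gamma}
\Gamma:=\Big\|Q+\sum_{\ell<n}|r_\ell|\Big\|_p\le C(h+\varepsilon^2)\|K^3\|_p+Ch^a\le C(n^{-a}+\varepsilon^2).
\end{align}

Finally, Lemma \ref{Lem_step} and \eqref{error} show that \eqref{rec} holds with $\delta_\ell:=|r_\ell|+Lh|e_\ell|$. By Lemma \ref{Lem_stab}, the numbers $y_m:=\|\max_{\ell\le m}|e_\ell|\|_p$ satisfy
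\[
y_m\le c\,\Gamma+cLh\sum_{\ell<m}y_\ell,\qquad m=0,\ldots,n.
\]
Induction on $m$ gives $y_m\le c\,\Gamma(1+cLh)^m\le c\,\Gamma\exp(cLT)$, and \eqref{rate} follows from \eqref{Gamma}.
\qed

\subsubsection*{Proof of Corollary \ref{Cor_W}}

Let $e^*:=\max_{\ell\le n}|X(t_\ell)-X_0^{(n)}(t_\ell)|$. Factoring the difference of squares in each coordinate gives $|Y(t_\ell)-Y^{(n)}(t_\ell)|\le e^*(2K+e^*)$. The $L^p$-norm of this bound is at most $\|e^*\|_{2p}(2\|K\|_{2p}+\|e^*\|_{2p})$. Since $2p<2\nu/3$, Theorems \ref{Thm_K} and \ref{main} show that it is at most $C/n$.
\qed

\subsubsection*{Proof of Theorem \ref{main_ext}}

We first show that $A:=\int_0^T\rho(X(s))^2\rd s$ has moments of all orders. (For Bessel processes such bounds are well known; see \cite{HJN} and the references there.) Let $\psi(x):=\sum_{\alpha\in R_+}\log\langle\alpha,x\rangle$, so that $\psi(x)\le C|x|$, $\nabla\psi=\phi$ and $\Delta\psi=-\rho^2$. By Lemma \ref{Lem_root},
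\[
\mathcal L\psi\ge\nu\rho^2-\rho|b|\ge\frac\nu2\rho^2-\frac{|b|^2}{2\nu},
\]
and $M(t):=-\int_0^t\langle\phi(X(s)),\rd B(s)\rangle$ has quadratic variation $A$ at time $T$. Put $X^*:=1+\sup_{t\le T}|X(t)|$. It\^o's formula for $\psi(X)$ gives $\frac\nu2A\le C(X^*)^2+M(T)$, that is,
\[
\frac\nu4A\le C(X^*)^2+Z,\qquad Z:=M(T)-\frac\nu4A.
\]
The variable $\exp(\nu Z/2)$ is the terminal value of the stochastic exponential of $\nu M/2$, so its mean is at most $1$. Hence $Z\vee0$ has moments of all orders. So does $X^*$ by Theorem \ref{Thm_K}, and therefore so does $A$.

In the proof of Theorem \ref{main}, the condition $3p<2\nu$ served only to establish \eqref{w_bound} and \eqref{Gamma}. The Cauchy--Schwarz inequality gives $|X(s)-X_\ell|\le|B(s)-B(t_\ell)|+C\sqrt{hA}+ChX^*$ for $s\in[t_\ell,t_{\ell+1}]$, so \eqref{w_bound} holds for every $p\ge1$. Moreover, \eqref{uv_bound} implies
\[
Q\le ChK(T+A)^{1/2},\qquad\int_0^T|u(s)|\rd s\le ChK(T+A).
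\]
If $p<2\nu$, then $K\in L^{p'}$ for some $p'>p$, and by H\"older's inequality both quantities have $L^p$-norm at most $Ch$. Thus $\Gamma\le Cn^{-a}$ when $\varepsilon=0$, and the rest of the proof is unchanged.
\qed

\begin{thebibliography}{99}

\bibitem{Al}
{Alfonsi, A.}
{Strong order one convergence of a drift implicit Euler scheme: Application to the CIR process.}
{\it Statist. Probab. Lett.} {\bf 83}(2) 602--607 (2013).

\bibitem{AGZ}
{Anderson, G.~W.}, {Guionnet, A.} and {Zeitouni, O.}
{\it An Introduction to Random Matrices.}
Cambridge University Press (2010).

\bibitem{BDG}
{Burkholder, D.~L.}, {Davis, B.~J.} and {Gundy, R.~F.}
{Integral inequalities for convex functions of operators on martingales.}
{\it Proc. Sixth Berkeley Symp. Math. Statist. Probab.} {\bf 2} 223--240 (1972).

\bibitem{DN}
{Do, M.-T.} and {Ngo, H.-L.}
{On the existence of negative moments for some non-colliding particle systems and its application.}
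arXiv:2507.04022 (2025).

\bibitem{DNT}
{Do, M.-T.}, {Ngo, H.-L.} and {Taguchi, D.}
{Strong solution and approximation of time-dependent radial Dunkl processes with multiplicative noise.}
arXiv:2410.10457 (2024).

\bibitem{Du}
{Dunkl, C.~F.}
{Differential-difference operators associated to reflection groups.}
{\it Trans. Amer. Math. Soc.} {\bf 311}(1) 167--183 (1989).

\bibitem{DuXu}
{Dunkl, C.~F.} and {Xu, Y.}
{\it Orthogonal Polynomials of Several Variables, Second Edition.}
Cambridge University Press (2014).

\bibitem{HJN}
{Hutzenthaler, M.}, {Jentzen, A.} and {Noll, M.}
{Strong convergence rates and temporal regularity for Cox--Ingersoll--Ross processes and Bessel processes with accessible boundaries.}
arXiv:1403.6385 (2014).

\bibitem{Kh}
{Khasminskii, R.}
{\it Stochastic Stability of Differential Equations, Second Edition.}
Springer (2012).

\bibitem{NeSz}
{Neuenkirch, A.} and {Szpruch, L.}
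{First order strong approximations of scalar SDEs defined in a domain.}
{\it Numer. Math.} {\bf 128} 103--136 (2014).

\bibitem{NT20}
{Ngo, H.-L.} and {Taguchi, D.}
{Semi-implicit Euler--Maruyama approximation for noncolliding particle systems.}
{\it Ann. Appl. Probab.} {\bf 30}(2) 673--705 (2020).

\bibitem{NT24}
{Ngo, H.-L.} and {Taguchi, D.}
{Numerical schemes for radial Dunkl processes.}
arXiv:2404.05113 (2024).

\bibitem{ReYo}
{Revuz, D.} and {Yor, M.}
{\it Continuous Martingales and Brownian Motion, Third Edition.}
Springer (1999).

\end{thebibliography}
\end{document}
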